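\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\DD}{\mathfrak D_{K,N}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\TCD}{\mathsf{TCD}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[A short proof of a Lorentzian isoperimetric-type inequality]{A short proof of the sharp isoperimetric-type inequality for Lorentzian spaces satisfying timelike Ricci lower bounds}
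\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper gives a short proof of the sharp isoperimetric-type inequality of Cavalletti and Mondino in timelike non-branching $\TCD^e_p(K,N)$ spaces, for every $K\in\R$ and $N>1$. The argument starts from the definition of the curvature condition and uses neither the disintegration theorem nor the theory of optimal maps. It rests on a volume bound for sets of small timelike diameter, which two counting arguments reduce to the case of a thin shell around one point. As a by-product, the assumptions that the hypersurface be compact and acausal are replaced by achronality alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Brief account on Lorentzian isoperimetric inequalities}

In a spacetime, an isoperimetric inequality bounds the area of an achronal hypersurface from \emph{above}, in terms of the volume of a region that it bounds. The results closest to this paper are the following.
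\begin{itemize}
\item Bahn--Ehrlich \cite{BE} treated cones in Minkowski spacetime. Their inequality was extended to classes of warped products by Abedin--Corvino--Kapita--Wu \cite{ACKW} and Lambert--Scheuer \cite{LS}.
\item Cavalletti--Mondino \cite{CM} proved a sharp inequality which requires no symmetry and holds in the non-smooth $\TCD^e_p(K,N)$ spaces of \cite{CM20}. Their method is localization: the measure is disintegrated along the gradient lines of a time-separation function, and the curvature bound is transferred to the conditional measures.
\item Localization was also developed by Braun--McCann \cite{BM}, and Braun \cite{Br} used it to obtain area and volume bounds of Heintze--Karcher type.
\item Lange--Peteranderl \cite{LP} gave simple proofs, with stability estimates, of the inequalities of \cite{BE} and \cite{CM} for cones in Minkowski spacetime. There the hypersurface is a graph over a hyperboloid, and area and volume are explicit integrals.
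\end{itemize}
To our knowledge, the proof in \cite{CM} is so far the only one for general $\TCD^e_p(K,N)$ spaces. Our aim is to give a simpler one.

\subsection*{Main results}

Let $(X,\sfd,\mm,\ll,\le,\tau)$ be a measured Lorentzian geodesic space; the terminology is recalled in Section~\ref{S:prelim}. For $V,S\subset X$ set
$$
\tau_V(x):=\sup_{v\in V}\tau(v,x),\qquad \dist(V,S):=\inf_{x\in S}\tau_V(x).
$$
The \emph{cone} $C(V,S)$ is the union of all geodesics from a point $v\in V$ to a point $x\in S$ such that $\tau(v,x)=\tau_V(x)>0$. The area of an achronal set $S$ is measured by its \emph{future Minkowski content}
\begin{equation}\label{E:content}
\mm^+(S):=\inf_{U\supset S\text{ open}}\ \limsup_{\ve\downarrow0}\frac{\mm(U\cap\{0<\tau_S<\ve\})}{\ve}.
\end{equation}
Given $K\in\R$ and $N>1$, put $\kappa:=K/(N-1)$ and let $\fs$ solve $\fs''+\kappa\fs=0$, $\fs(0)=0$, $\fs'(0)=1$. Let $T_{K,N}\in(0,\infty]$ be the first positive zero of $\fs$, and
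$$
\DD(r):=\frac{1}{\fs(r)^{N-1}}\int_0^r\fs(s)^{N-1}\dd s,\qquad r\in(0,T_{K,N}).
$$
In particular $\mathfrak D_{0,N}(r)=r/N$. The function $\DD$ is increasing, because it equals $\int_0^r(\fs(r-s)/\fs(r))^{N-1}\dd s$ and $\log\fs$ is concave.

\begin{theorem}[Isoperimetric-type inequality]\label{T:main}
Let $X$ be a timelike non-branching, globally hyperbolic, measured Lorentzian geodesic space satisfying $\TCD^e_p(K,N)$, with $p\in(0,1)$, $K\in\R$, $N>1$. Let $V\subset X$ be Borel, achronal and future timelike complete, and let $S\subset I^+(V)\cap I^-(X)$ be Borel and achronal. Then
\begin{equation}\label{E:main}
\mm^+(S)\,\DD(d)\le\mm(C(V,S))
\end{equation}
for every $d\in(0,T_{K,N})$ with $d\le\dist(V,S)$.
\end{theorem}

We deduce it from an inequality which involves only volumes.

\begin{theorem}[Volume of thin sets]\label{T:thin}
Let $X$ and $V$ be as in Theorem~\ref{T:main}, and let $d\in(0,T_{K,N})$, $\ve>0$. If $A\subset\{\tau_V>d\}$ is Borel and $\tau\le\ve$ on $A\times A$, then
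\begin{equation}\label{E:thin}
\DD(d)\,\mm(A)\le\ve\,\mm(C(V,A)).
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item For $d=\dist(V,S)$ and $S$ compact and acausal, Theorem~\ref{T:main} is the main result of Cavalletti--Mondino \cite[Thm.\;5.3]{CM}. Their assumption that $S\subset I^-(B)$ for some $B\subset X$ is equivalent to $S\subset I^-(X)$.
\item The statement for smooth spacetimes is Corollary~\ref{C:smooth}. The two further classes of sets in \cite[Rem.\;5.4]{CM} are covered in Section~\ref{S:further}.
\item Sharpness and rigidity of \eqref{E:main} are the subject of separate statements \cite[Prop.\;5.7, 5.8]{CM}, which we do not revisit.
\end{itemize}
\end{remark}

\subsection*{Difficulties and new ideas}

The proof in \cite{CM} uses a measurable quotient of $I^+(V)$ by the transport rays, the negligibility of their endpoints, and the regularity of the conditional measures. It also needs existence and uniqueness of optimal maps, a pointwise form of the curvature condition, and a comparison of $\mm^+(S)$ with the Minkowski contents on the rays. None of these is used below. Their place is taken by three observations.
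\begin{itemize}
\item Once \eqref{E:thin} is known, $S$ plays almost no role. The layer $\{0<\tau_S<\ve\}$ is thin by the reverse triangle inequality. The open set in \eqref{E:content} can be chosen so that its cone lies in any prescribed neighbourhood of $C(V,S)$.
\item Inequality \eqref{E:thin} can be proved piece by piece. Replacing $V$ by a finite set and cutting $A$ into Voronoi cells gives disjoint cones, each with a single vertex $v$. Cutting further into shells $\{b<\tau_v\le b+\delta\}$ gives cones which overlap at most $\ve/\delta+2$ times.
\item For a shell, there is no need to describe $\mm$ along individual geodesics. We test $\mm$ against one product measure in polar coordinates around $v$. When $K=0$, contraction towards $v$ and Fubini's theorem finish the proof. When $K\neq0$, we also apply the curvature condition to slabs of this product measure, which gives a differential inequality for a single real function.
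\end{itemize}

Several ingredients have earlier sources. Lemma~\ref{L:contraction} is the usual derivation of measure contraction from the Brunn--Minkowski inequality \cite{St,CM20}. Approximation by finitely many centres of contraction appears in the theory of optimal maps, for instance in Cavalletti--Huesmann \cite{CH}. The shell estimate is a form of the sharp Bishop--Gromov inequality, which \cite{CM20} treats by localization. Monotone transport along rays comes from Cavalletti \cite{Ca}. The passage from $N$ to $N-1$ by optimizing the lengths of two intervals goes back to Cavalletti--Sturm \cite{CS}, and is carried out ray by ray in \cite{CM17} and \cite[Thm.\;3.2]{CM}; Lemma~\ref{L:1d} is an averaged version of that argument. The new points are Theorem~\ref{T:thin}, its reduction to shells, and the use of a test measure in place of a disintegration.

\section{Preliminaries}\label{S:prelim}

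From now on $X$ and $V$ are as in Theorem~\ref{T:main}, and $d\in(0,T_{K,N})$.

\subsection{Lorentzian geodesic spaces}

We adopt the conventions of \cite{CM20,CM}, which build on \cite{KS}. Thus $(X,\sfd)$ is a proper metric space, $\mm$ is a Radon measure with full support, and $\le$ is a partial order. The time-separation $\tau:X\times X\to[0,\infty)$ vanishes unless $x\le y$, is positive exactly when $x\ll y$, and satisfies
$$
\tau(x,z)\ge\tau(x,y)+\tau(y,z)\qquad\text{for }x\le y\le z.
$$
The chronological and causal futures and pasts of a set $E$ are $I^\pm(E)$ and $J^\pm(E)$. A set $E$ is \emph{achronal} if $\tau=0$ on $E\times E$. Future timelike completeness of $V$ means that, for every $y\in I^+(V)$, the set $V\cap J^-(y)$ is contained in a compact subset of $V$.

All our geodesics are timelike. A \emph{geodesic} is a continuous curve $\gamma:[0,1]\to X$ with $\tau(\gamma_s,\gamma_t)=(t-s)\tau(\gamma_0,\gamma_1)>0$ for $s<t$. The causal assumptions on $X$ enter only through the following properties.
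\begin{itemize}
\item[(P1)] The function $\tau$ is continuous, the relation $\le$ is closed, and $J^+(E)\cap J^-(F)$ is compact for compact $E,F$. These follow from global hyperbolicity, see \cite[Thm.\;3.28]{KS} and \cite[Cor.\;3.8]{Mi}.
\item[(P2)] Any two points $x\ll y$ are joined by a geodesic.
\item[(P3)] (Non-branching.) Two geodesics which agree on $[0,t]$, or on $[t,1]$, for some $t\in(0,1)$ are equal.
\end{itemize}
The reverse triangle inequality gives, for every $E\subset X$,
\begin{equation}\label{E:steep}
\tau_E(y)\ge\tau_E(x)+\tau(x,y)\qquad\text{if }x\in I^+(E),\ x\le y.
\end{equation}

Write $\tau_v:=\tau(v,\cdot)$ and, for $v\ll x$, define the \emph{segment}
$$
[v,x]:=\{z\colon v\le z\le x,\ \tau(v,z)+\tau(z,x)=\tau(v,x)\}.
$$
By (P1), segments are compact and the condition $z\in[v,x]$ passes to limits. Let $z\in[v,x]$. By the reverse triangle inequality, $[v,z]\subset[v,x]$ if $v\ll z$, and $[z,x]\subset[v,x]$ if $z\ll x$. If both hold, geodesics from $v$ to $z$ and from $z$ to $x$ concatenate to a geodesic.

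\begin{lemma}[Segments]\label{L:segments}
Let $x,y\in I^+(v)$.
\begin{enumerate}
\item If $\tau_v(x)\le\tau_v(y)$ and $[v,x]\cap[v,y]$ meets $I^+(v)$, then $x$ lies on a geodesic from $v$ to $y$.
\item The segment $[v,x]$ is the union of the geodesics from $v$ to $x$.
\item If $z\in[v,x]\setminus\{v,x\}$, there is exactly one geodesic from $v$ to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\gg v$ be a common point, and let $w$ be an interior point of a geodesic from $v$ to $z$. Then $w\in[v,x]\cap[v,y]$ and $w\ll x,y$, so one geodesic from $v$ to $w$ can be continued both to $x$ and to $y$. By (P3), the first continuation is an initial part of the second.

(2) Geodesics from $v$ to $x$ clearly lie in $[v,x]$. Conversely, let $z\in[v,x]$. If $v\ll z$, apply (1) to the points $z,x$. Otherwise $z\ll x$, and the time-reversed argument applies.

(3) By (2), $v\ll z\ll x$. Continue two geodesics from $v$ to $z$ by the same geodesic from $z$ to $x$, and use (P3).
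\end{proof}

Hence $C(V,A)$ is the union of the segments $[v,x]$ with $v\in V$, $x\in A$ and $\tau(v,x)=\tau_V(x)>0$. For Borel $A$ it is an analytic set, so it is $\mm$-measurable. For a single vertex we write $C(v,A)$, and $C^\circ(v,A):=C(v,A)\setminus\{v\}\subset I^+(v)$. If $A\subset I^+(v)$ is compact, so is $C(v,A)$.

\begin{lemma}[Upper semicontinuity of cones]\label{L:usc}
Let $A\subset I^+(V)\cap I^-(X)$ be compact and let $O\supset C(V,A)$ be open. Let $V_1\subset V_2\subset\dots\subset V$ have dense union in $V$, and let $A_n$ be contained in the $1/n$-neighbourhood of $A$. Then $C(V_n,A_n)\subset O$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $v_n\in V_n$, $x_n\in A_n$ and $z_n\in[v_n,x_n]\setminus O$, with $\tau(v_n,x_n)=\tau_{V_n}(x_n)$ and $x_n\to x\in A$. Choose $y\gg x$. For large $n$ we have $v_n\le z_n\le x_n\ll y$. By future timelike completeness and (P1), we may assume that $v_n\to v\in V$ and $z_n\to z\notin O$. For every $w\in\bigcup_nV_n$,
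$$
\tau(w,x)=\lim_n\tau(w,x_n)\le\lim_n\tau(v_n,x_n)=\tau(v,x).
$$
By density, $\tau(v,x)=\tau_V(x)>0$. Thus $z\in[v,x]\subset C(V,A)\subset O$, a contradiction.
\end{proof}

\subsection{Synthetic timelike Ricci lower bounds}

A coupling of two probability measures is \emph{optimal} if it maximizes $\int\tau^p$ among the couplings concentrated on $\{x\le y\}$. An \emph{$\ell_p$-geodesic} $(\mu_t)_{t\in[0,1]}$ consists of the laws of $\gamma_t$ for a random maximizing causal curve $\gamma$ of constant speed, such that the law of $(\gamma_0,\gamma_1)$ is optimal. The entropy of $\mu=\rho\,\mm$ is $\Ent(\mu):=\int\log\rho\dd\mu$. By Jensen's inequality, $e^{-\Ent(\mu)}\le\mm(Z)$ if $\mu$ is concentrated on $Z$.

We use only the following part of the definition of $\TCD^e_p(K,N)$ \cite{CM20}.
\begin{itemize}
\item[(P4)] Let $\mu_0,\mu_1$ be probability measures with compact support and finite entropy. Suppose that optimal couplings exist and are all concentrated on $\{x\ll y\}$. Then there are an optimal coupling $\pi$ and an $\ell_p$-geodesic $(\mu_t)$ from $\mu_0$ to $\mu_1$ such that $u(t):=e^{-\Ent(\mu_t)/N}$ is semi-concave on $[0,1]$ and, in the sense of distributions,
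$$
u''\le-\frac KN\,\|\tau\|^2_{L^2(\pi)}\,u.
$$
\end{itemize}
Note that (P1)--(P4) are invariant under time reversal.

Given $v\in X$, $A\subset I^+(v)$ and $t\in(0,1)$, let $A_t$ be the set of points $\gamma_t$, where $\gamma$ ranges over the geodesics from $v$ to points of $A$.

\begin{lemma}[Contraction towards a point]\label{L:contraction}
Let $R>0$, and set $k:=\sqrt{\max\{-K,0\}/N}$ and $\Lambda:=N(1+kR)$. For every compact $A\subset\{0<\tau_v<R\}$,
$$
\mm(A_t)\ge t^\Lambda\,\mm(A),\qquad t\in(0,1).
$$
\end{lemma}

\begin{proof}
Assume $\mm(A)>0$. Let $B$ be a closed ball centred at $v$, so small that $0<\tau<R$ on $B\times A$. Let $\mu_0,\mu_1$ be the normalized restrictions of $\mm$ to $B$ and $A$. All their couplings are concentrated on $\{x\ll y\}$, and an optimal one exists by compactness. By (P4), $u''\le(kR)^2u$. Since $u(0)>0$ and $s\coth s\le1+s$ for $s>0$, it follows that
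$$
u(t)\ge\frac{\sinh(kRt)}{\sinh(kR)}\,u(1)\ge t^{1+kR}\,\mm(A)^{1/N},
$$
where the quotient is read as $t$ if $k=0$. The measure $\mu_t$ is concentrated on the compact set
$$
Z_B:=\{z\colon z\in[w,x]\text{ and }\tau(w,z)=t\,\tau(w,x)\text{ for some }w\in B,\ x\in A\}.
$$
Therefore $\mm(Z_B)\ge u(t)^N\ge t^\Lambda\mm(A)$. As $B$ shrinks to $v$, the sets $Z_B$ decrease to $A_t$, by (P1) and Lemma~\ref{L:segments}(2).
\end{proof}

\section{The volume of the cone over a shell}

We start with a lemma on functions of one variable, which is needed only if $K\ne0$. For compact intervals $I_0,I_1$ put $I_t:=(1-t)I_0+tI_1$, and let $\phi$ be the increasing affine map of $I_0$ onto $I_1$. All intervals have positive length, and $\langle f\rangle_I$ denotes the mean of $f$ over $I$.

\begin{lemma}\label{L:1d}
Let $H\in L^1_{\rm loc}(0,a)$. Suppose that, for all compact intervals $I_0,I_1\subset(0,a)$ with $\max I_0<\min I_1$, the function $u(t):=(|I_t|\exp\langle H\rangle_{I_t})^{1/N}$ satisfies
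$$
u''\le-\frac KN\,\big\langle(\phi-{\rm id})^2\big\rangle_{I_0}\,u
$$
in the sense of distributions on $(0,1)$. Then $a\le T_{K,N}$, and $H$ has a continuous representative for which $e^H/\fs^{N-1}$ is non-increasing.
\end{lemma}

\begin{proof}
Let $L$ be a positive affine function on $[r_0,r_1]\subset(0,a)$. For small $\ve>0$ put $J(r):=[r-\ve L(r),r+\ve L(r)]$, and apply the assumption to $J(r_0)$ and $J(r_1)$. We find that $u_\ve(r):=(L(r)\exp\langle H\rangle_{J(r)})^{1/N}$ satisfies
\begin{equation}\label{E:ueps}
u_\ve''\le-\frac KN\Big(1+\frac{\ve^2L'^2}{3}\Big)u_\ve\qquad\text{on }(r_0,r_1).
\end{equation}
For $L\equiv1$ this implies $(N\log u_\ve)''\le-K$, and letting $\ve\to0$ gives $H''\le-K$ in distributions. So $H$ has a semi-concave representative, which is continuous and twice differentiable almost everywhere.

For general $L$, the functions $u_\ve$ now converge uniformly to $u_0:=(Le^H)^{1/N}$, and \eqref{E:ueps} yields $u_0''\le-(K/N)u_0$. At a point $r\in(r_0,r_1)$ where $H$ is twice differentiable, this reads
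$$
H''(r)-\beta^2+\frac{(H'(r)+\beta)^2}{N}\le-K,\qquad\beta:=\frac{L'(r)}{L(r)}.
$$
By shrinking $[r_0,r_1]$ around $r$, we may give $\beta$ any real value. The choice $\beta=H'(r)/(N-1)$ gives
$$
H''+\frac{H'^2}{N-1}\le-K\qquad\text{a.e.\ on }(0,a).
$$
Thus $w:=e^{H/(N-1)}$ satisfies $w''+\kappa w\le0$ almost everywhere. The same holds in distributions, since $w$ is locally semi-concave.

We conclude by Sturm comparison. On $(0,\min\{a,T_{K,N}\})$ the function $\omega:=w'\fs-w\fs'$ is non-increasing, and $(w/\fs)'=\omega/\fs^2$. If $\omega$ were positive somewhere, the non-integrability of $\fs^{-2}$ at $0$ would force $w<0$ near $0$. Hence $w/\fs$ is non-increasing. Finally, $a>T_{K,N}$ would now give $w(T_{K,N})=0$, which is impossible.
\end{proof}

\begin{proposition}[Shell estimate]\label{P:shell}
Let $\delta>0$ and $d+\delta<b<R-\delta$, and let $\Lambda$ be as in Lemma~\ref{L:contraction}. For every $v\in X$ and every Borel set $A\subset\{b<\tau_v\le b+\delta\}$,
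\begin{equation}\label{E:shell}
\DD(d)\,\mm(A)\le\Big(1+\frac\delta d\Big)^{2\Lambda}\delta\;\mm(C^\circ(v,A)).
\end{equation}
\end{proposition}

\begin{proof}
By inner regularity, we may assume that $A$ is compact and $\mm(A)>0$. Set $\theta:=b/(b+\delta)$ and $a:=\theta b$. Then $d<a<b$ and $\theta^{-1}\le1+\delta/d$.

\smallskip
{\bf Step 1.} \emph{Polar coordinates.}
The set $Q:=C(v,A)\cap\{\tau_v=b\}$ is compact. By Lemma~\ref{L:segments}(2),(3), for $y\in Q$ and $r\in(0,b]$ the segment $[v,y]$ contains exactly one point $\Phi(y,r)$ with $\tau_v=r$. The map $\Phi$ has closed graph and takes values in the compact set $C(v,A)$, so it is continuous. It is injective by Lemma~\ref{L:segments}(1). Since $\tau_v(\Phi(y,r))=r$ and $Q$ is compact, $\Phi$ is a homeomorphism
$$
Q\times(0,b]\longrightarrow C^\circ(v,A)\cap\{\tau_v\le b\}.
$$
We identify these two sets. The segment from $v$ to $(y,r)$ is then $\{v\}\cup(\{y\}\times(0,r])$. Hence $E_t=\{(y,tr)\colon(y,r)\in E\}$ for $E\subset Q\times(0,b]$. By inner regularity, Lemma~\ref{L:contraction} holds for all Borel sets $E$ of this kind.

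\smallskip
{\bf Step 2.} \emph{The test measure.}
The set $Y:=Q\times[a,b]$ contains $A_\theta$, so
\begin{equation}\label{E:Y}
\mm(Y)\ge\theta^\Lambda\mm(A)>0.
\end{equation}
Let $\qq$ be the projection on $Q$ of the normalized restriction of $\mm$ to $Y$. Let $\lambda:=\qq\otimes\mathcal L^1$ on $Q\times(0,a)$. For a Borel set $E\subset Q\times(0,a)$, Fubini's theorem and Lemma~\ref{L:contraction} give
\begin{align*}
\mm(Y)\,\lambda(E)&=\int_Y\int_0^1\mathbf 1_E(y,ts)\,s\dd t\dd\mm(y,s)\\
&\le b\int_0^1\mm\big(\{(y,s)\in Y\colon(y,ts)\in E\}\big)\dd t\\
&\le b\int_0^1t^{-\Lambda}\,\mm(E\cap Y_t)\dd t\\
&=b\int_E\int_{r/b}^{r/a}t^{-\Lambda}\dd t\dd\mm(y,r)\ \le\ \delta\int_E\Big(\frac br\Big)^{\Lambda-1}\dd\mm(y,r).
\end{align*}
In the last inequality we used $r/a-r/b=r\delta/b^2$. Therefore $\lambda=\rho\,\mm$ for a Borel function $\rho$ on $Q\times(0,a)$ with $0\le\rho(y,r)\le\delta\,(b/r)^{\Lambda-1}/\mm(Y)$. Define
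$$
H(r):=-\int_Q\log\rho(y,r)\dd\qq(y),\qquad r\in(0,a).
$$
The bound on $\rho$ and Jensen's inequality give, respectively,
\begin{equation}\label{E:H}
e^{H(r)}\ge\frac{\mm(Y)}{\delta}\Big(\frac rb\Big)^{\Lambda-1},\qquad\int_0^ae^{H}\dd r\le\int\frac{\dd\lambda}{\rho}\le\mm(C^\circ(v,A))<\infty.
\end{equation}
In particular $H\in L^1_{\rm loc}(0,a)$.

If $K=0$, then $\Lambda=N$ and the proof is complete. Indeed, \eqref{E:H} and \eqref{E:Y} give
$$
\delta\,\mm(C^\circ(v,A))\ge\mm(Y)\,\theta^N\frac bN\ge\theta^{2N}\,\mm(A)\,\frac dN.
$$

\smallskip
{\bf Step 3.} \emph{General $K$.}
For a compact interval $I\subset(0,a)$, let $\mu_I$ be the restriction of $\lambda/|I|$ to $Q\times I$. This is a compactly supported probability measure with density $\rho/|I|$, so
\begin{equation}\label{E:ent}
e^{-\Ent(\mu_I)}=|I|\exp\langle H\rangle_I.
\end{equation}
Let $I_0,I_1,\phi$ be as in Lemma~\ref{L:1d}, and consider points $x=(y,r)\le x'=(y',r')$ with $r\in I_0$, $r'\in I_1$. By \eqref{E:steep}, $\tau(x,x')\le r'-r$. Equality means that $x\in[v,x']$, that is, $y=y'$.

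On the real line, the monotone coupling is the unique minimizer of a cost $h(r'-r)$ with $h$ strictly convex \cite[Thm.\;2.9]{Sa}. Hence, among the couplings of the uniform measures on $I_0$ and $I_1$, the one induced by $\phi$ is the unique maximizer of $\int(r'-r)^p$. Together with the previous paragraph, this shows that the map $(y,r)\mapsto(y,\phi(r))$ induces the unique optimal coupling $\pi$ of $\mu_{I_0}$ and $\mu_{I_1}$. It is concentrated on $\{x\ll x'\}$, and $\|\tau\|_{L^2(\pi)}^2=\langle(\phi-{\rm id})^2\rangle_{I_0}$.

A geodesic from $(y,r)$ to $(y,\phi(r))$ lies in the segment from $v$ to $(y,\phi(r))$, so it is $t\mapsto(y,(1-t)r+t\phi(r))$. Thus $(\mu_{I_t})$ is the only $\ell_p$-geodesic from $\mu_{I_0}$ to $\mu_{I_1}$. By (P4) and \eqref{E:ent}, $H$ satisfies the assumption of Lemma~\ref{L:1d}.

So $a\le T_{K,N}$, and we may take $H$ continuous with $e^H/\fs^{N-1}$ non-increasing. By continuity, \eqref{E:H} remains valid for every $r$. For $r\in(d,a)$ we get
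$$
\mm(C^\circ(v,A))\ge\int_0^re^{H(s)}\dd s\ge e^{H(r)}\,\DD(r)\ge\frac{\mm(Y)}{\delta}\Big(\frac rb\Big)^{\Lambda-1}\DD(d).
$$
Letting $r\uparrow a$ and using \eqref{E:Y} gives \eqref{E:shell}.
\end{proof}

\section{Thin sets and the isoperimetric inequality}

\subsection{The volume of thin sets}

We first sum the shell estimate around one vertex.

\begin{proposition}[One vertex]\label{P:vertex}
Let $v\in X$ and $\ve>0$. If $A\subset\{\tau_v>d\}$ is Borel and $\tau\le\ve$ on $A\times A$, then
$$
\DD(d)\,\mm(A)\le\ve\,\mm(C^\circ(v,A)).
$$
\end{proposition}

\begin{proof}
We may assume that $A$ is compact. Fix $R>1+\max_A\tau_v$, and let $\delta\in(0,1)$ be so small that $\tau_v>d+2\delta$ on $A$. Proposition~\ref{P:shell} applies to each non-empty set
$$
A^j:=A\cap\{j\delta<\tau_v\le(j+1)\delta\},\qquad j\in\mathbb N.
$$
Suppose that $C^\circ(v,A^i)$ and $C^\circ(v,A^j)$ meet, with $i<j$. By Lemma~\ref{L:segments}(1) there are $x\in A^i$ and $y\in A^j$ with $x\in[v,y]$, so
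$$
(j-i-1)\delta<\tau_v(y)-\tau_v(x)=\tau(x,y)\le\ve.
$$
Hence each point belongs to at most $\ve/\delta+2$ of these cones. Summing \eqref{E:shell} over $j$,
$$
\DD(d)\,\mm(A)\le\Big(1+\frac\delta d\Big)^{2\Lambda}(\ve+2\delta)\,\mm(C^\circ(v,A)).
$$
Let $\delta\to0$.
\end{proof}

\begin{corollary}\label{C:null}
Achronal Borel subsets of $I^+(X)$ are $\mm$-negligible. In particular, so is $I^+(X)\setminus I^-(X)$.
\end{corollary}

\begin{proof}
A compact achronal subset of $\{\tau_v>d\}$ satisfies the assumptions of Proposition~\ref{P:vertex} for every $\ve>0$, and its cone has finite measure. So it is negligible. Countably many open sets $\{\tau_v>d\}$, with $v$ and $d$ varying, cover $I^+(X)$. Finally, $X\setminus I^-(X)$ is closed and achronal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thin}]
{\bf Step 1.} \emph{Finite $V$.}
Let $V=\{v_1,\dots,v_n\}$. For $x\in I^+(V)$, let $\iota(x)$ be the least index $i$ with $\tau(v_i,x)=\tau_V(x)$. We claim that, if $\iota(x)=i$ and $z\in[v_i,x]\setminus\{v_i\}$, then $\iota(z)=i$. Indeed, if $\tau(v_j,z)\ge\tau(v_i,z)>0$, then
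$$
\tau(v_j,x)\ge\tau(v_j,z)+\tau(z,x)\ge\tau(v_i,z)+\tau(z,x)=\tau_V(x).
$$
So equality holds throughout and $j\ge i$, which proves the claim.

The cones $C^\circ(v_i,A\cap\{\iota=i\})$ are therefore pairwise disjoint subsets of $C(V,A)$. Summing Proposition~\ref{P:vertex} over $i$ gives \eqref{E:thin}.

\smallskip
{\bf Step 2.} \emph{General $V$.}
By Corollary~\ref{C:null} and inner regularity, we may assume that $A$ is a compact subset of $I^-(X)$. Let $O\supset C(V,A)$ be open, and let $V_1\subset V_2\subset\dots$ be finite subsets of $V$ with dense union. The open sets $\{\tau_{V_n}>d\}$ increase and cover $A$. So for large $n$ we have $A\subset\{\tau_{V_n}>d\}$ and, by Lemma~\ref{L:usc}, $C(V_n,A)\subset O$. Step 1 gives $\DD(d)\,\mm(A)\le\ve\,\mm(O)$, and outer regularity concludes the proof.
\end{proof}

\subsection{The isoperimetric-type inequality}

Let $S\subset I^+(V)$ be achronal and $d\le\dist(V,S)$. By \eqref{E:steep}, applied to $V$ and to $S$, the Borel set $\{0<\tau_S<\ve\}$ is contained in $\{\tau_V>d\}$, and $\tau(x,y)<\ve$ for any two of its points. Theorem~\ref{T:thin} thus gives
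\begin{equation}\label{E:layer}
\DD(d)\,\mm(A)\le\ve\,\mm(C(V,A))\qquad\text{for every Borel }A\subset\{0<\tau_S<\ve\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $O\supset C(V,S)$ be open. For $x\in S$, Lemma~\ref{L:usc} with $A=\{x\}$ and $V_n=V$ provides an open ball $U_x\ni x$ such that $C(V,U_x)\subset O$. The open set $U:=\bigcup_{x\in S}U_x$ contains $S$, and $C(V,U)\subset O$. By \eqref{E:layer},
$$
\DD(d)\,\frac{\mm(U\cap\{0<\tau_S<\ve\})}{\ve}\le\mm(O)\qquad\text{for every }\ve>0.
$$
Hence $\DD(d)\,\mm^+(S)\le\mm(O)$. Taking the infimum over $O$ gives \eqref{E:main}.
\end{proof}

\begin{remark}[The case $K=0$]
For $K=0$, the curvature condition was used only through the inequality $\mm(A_t)\ge t^N\mm(A)$ of Lemma~\ref{L:contraction}. So both theorems hold, with $\mathfrak D_{0,N}(d)=d/N$, under this measure contraction property alone, and also for $N=1$.
\end{remark}

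We next specialize to smooth spacetimes. We use the theorem of McCann \cite{Mc} and Mondino--Suhr \cite{MS}, in the form recorded in \cite{CM20}: a globally hyperbolic spacetime of dimension $n+1$ with $\Ric(w,w)\ge K$ for all unit timelike vectors $w$, endowed with its volume measure, satisfies $\TCD^e_p(K,n+1)$.

\begin{corollary}\label{C:smooth}
Let $(M^{n+1},g)$ be such a spacetime, let $V$ be a Cauchy hypersurface, and let $S\subset I^+(V)$ be a smooth compact acausal hypersurface, possibly with boundary. Then, for every $d\in(0,T_{K,n+1})$ with $d\le\dist(V,S)$,
$$
\vol^n_g(S)\,\mathfrak D_{K,n+1}(d)\le\vol_g^{n+1}(C(V,S)).
$$
\end{corollary}

\begin{proof}
Theorem~\ref{T:main} applies, so it is enough to check that $\mm^+(S)\ge\vol_g^n(S)$. The boundary of $S$ and the points with null tangent space carry no area. Let $S'$ be a compact subset of the remaining, spacelike, part of $S$, and let $\nu$ be the future unit normal. The map $\Psi(x,t):=\exp_x(t\nu)$ is a diffeomorphism on a neighbourhood of $S'\times\{0\}$, with Jacobian $1+O(t)$.

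For $x\in S'$ and small $t>0$, let $y\in S$ realize $s:=\tau_S(\Psi(x,t))\ge t$. By compactness and acausality, $y\to x$ and $s\to0$ as $t\to0$, uniformly in $x$. The maximizing geodesic from $y$ is normal to $S$ by the first variation formula, so $\Psi(y,s)=\Psi(x,t)$ and $s=t$. Thus, for every open $U\supset S$ and all small $\ve$, the set $U\cap\{0<\tau_S<\ve\}$ contains $\Psi(S'\times(0,\ve))$. The latter has volume $\ve\,(\vol^n_g(S')+o(1))$. Taking the supremum over $S'$ concludes the proof.
\end{proof}

\section{Further classes of achronal sets}\label{S:further}

This section is not needed for Theorem~\ref{T:main}. In \cite[Rem.\;5.4]{CM}, inequality \eqref{E:main} is also stated for two classes of possibly unbounded sets. These are covered by Theorem~\ref{T:main}, unless $S$ contains points with empty chronological future. That case also follows from \eqref{E:layer}.

\begin{proposition}
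Let $S\subset I^+(V)$ be Borel and achronal, with $d\le\dist(V,S)$. Then \eqref{E:main} holds under either of the following assumptions.
\begin{enumerate}
\item The future $V$-boundary of $S$ is empty: every geodesic from a point $v\in V$ to a point $x\in I^+(S)$, with $\tau(v,x)=\tau_V(x)$, meets $S$.
\item $S$ is closed, and $\mm(J^+(V)\cap J^-(U_0))<\infty$ for some open set $U_0\supset S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E:steep}, if $v\in V$ realizes $\tau_V(x)>0$, then it realizes $\tau_V(z)$ for every $z\in[v,x]\setminus\{v\}$. We use this in both parts.

(1) Let $F\subset I^+(V)$ be finite, let $\ve<\DD(d)$, and put $A:=\{0<\tau_S<\ve\}\cap I^-(F)$. This set is relatively compact, by future timelike completeness and (P1). A geodesic in the definition of $C(V,A)$ stays in $C(V,S)$ until it meets $S$, and in $A$ afterwards. So $C(V,A)\subset C(V,S)\cup A$, and \eqref{E:layer} gives
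$$
(\DD(d)-\ve)\,\mm(A)\le\ve\,\mm(C(V,S)).
$$
Let $F$ increase to a dense subset of $I^+(V)$. By Corollary~\ref{C:null}, the same bound holds for the whole set $\{0<\tau_S<\ve\}$. Divide by $\ve$ and let $\ve\to0$.

(2) Put $E_n:=\{x\in U_0\colon\sfd(x,S)<1/n,\ 0<\tau_S(x)<1/n\}$. By \eqref{E:layer}, $\DD(d)\,\mm^+(S)\le\mm(C(V,E_n))$ for every $n$. These cones decrease and have finite measure. Moreover, $V\cap I^-(X)$ is negligible by the time reversal of Corollary~\ref{C:null}. So it suffices to show that every $z\in\bigcap_nC(V,E_n)\setminus V$ belongs to $C(V,S)$.

Write $z\in[v_n,x_n]$, with $x_n\in E_n$ and $v_n\in V$ realizing $\tau_V(x_n)$. Then $\tau(v_n,z)=\tau_V(z)=\tau(v_1,z)$, so $v_1$ also realizes $\tau_V(x_n)$, and $z\in[v_1,x_n]$. By Lemma~\ref{L:segments}(1), either $x_1\in[v_1,x_n]$ or $x_n\in[v_1,x_1]$. The first alternative implies $\tau_S(x_1)\le\tau_S(x_n)<1/n$, so it fails for large $n$. A subsequence of $(x_n)$ therefore converges to a point $x\in S\cap[v_1,x_1]$. Then $v_1$ realizes $\tau_V(x)$, and $z\in[v_1,x]\subset C(V,S)$.
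\end{proof}

\end{document}
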